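\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\title[Ricci curvature rigidity beyond the hemisphere]{Ricci curvature rigidity of spherical domains beyond the hemisphere}
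\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We prove a sharp extension of the Hang--Wang rigidity theorem to domains that need not lie in a hemisphere.
	Let \(\Omega\subset\Sph^{n+1}\) be a smooth domain with connected complement, at most half of the total volume, and boundary area at most that of the equator.
	Then every compact manifold with \(\Ric\ge n\), the boundary metric of \(\Omega\), and second fundamental form at least that of \(\Omega\) is isometric to \(\Omega\).
	Both constants are optimal, and no convexity, symmetry or closeness is assumed.
	The proof rests on a sharp companion to Cheng's maximal diameter theorem that involves only half of the geodesics from a point.
	As an application, Ge's Ricci rigidity conjecture holds in every isoparametric family for all small tubes, and for all tubes whose boundary lies at distance at least \(\frac{5}{4\sqrt n}\) from the minimal leaf.
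\end{abstract}

\maketitle

\section{Introduction}

This paper asks which domains in the unit sphere \(\Sph^{n+1}\), \(n\ge2\), are determined by their boundary geometry among all compact manifolds with Ricci curvature at least \(n\).

The question goes back to Min-Oo's conjecture \cite{MinOo1998} that the hemisphere is determined in this way under a lower bound on the scalar curvature alone.
Brendle, Marques and Neves \cite{BMN2011} found counterexamples.
Smaller geodesic balls behave better.
They are locally rigid, by work of Brendle and Marques \cite{BM2011} and Gong and Wei \cite{GongWei2026}, and sufficiently small balls are globally rigid, by work of Zhang and Zhao \cite{ZhangZhao2026}.
For domains that spread over the whole sphere, scalar curvature rigidity can fail however small the domain is.
Tan and Zhang \cite{TanZhang2026} recently showed that every isoparametric tube other than a ball, even an arbitrarily thin one, carries small compactly supported deformations that increase the scalar curvature.

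For Ricci curvature, Hang and Wang \cite[Theorems~2 and~3]{HangWang2009} proved global rigidity for the hemisphere and for domains in an open hemisphere.
Miao and Wang \cite{MiaoWang2016} allowed the boundary to be immersed in a sphere with higher codimension, under a hypothesis that forces convexity.
Lai \cite{Lai2020} proved rigidity for the mean-convex tubes bounded by Clifford hypersurfaces, which lie in no hemisphere.
These proofs apply a maximum principle to a solution of \(\Delta u+(n+1)u=0\), and they depend on convexity of the boundary, of one of its factors, or of an enclosing hemisphere.
Under the stronger hypothesis of a sectional curvature bound, rigidity theorems for sets of constant curvature were obtained by Panov and Petrunin \cite{PanovPetrunin2014}.

We denote the round metric by \(\bar{\mathbf g}\), and the volume of a set, in its own dimension, by \(|\cdot|\).
Second fundamental forms of boundaries are defined by \(\II_{\mathbf g}(Y,Z)=\mathbf g(\nabla_Y\nu,Z)\), where \(\nu\) is the outward unit normal.
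A \emph{domain} is a compact smooth submanifold \(\Omega\subset\Sph^{n+1}\) of codimension zero, with nonempty boundary and connected complement.
A \emph{fill-in} of \(\Omega\) is a compact smooth Riemannian manifold \((N^{n+1},\mathbf g)\) without closed components, together with an isometry \(\iota\colon\partial N\to\partial\Omega\) of the induced metrics, such that
\begin{equation}\label{eq:fill-in}
	\Ric_{\mathbf g}\ge n\mathbf g\quad\text{in }N,
	\qquad
	\II_{\mathbf g}\ge\iota^*\II_{\bar{\mathbf g}}\quad\text{on }\partial N.
\end{equation}
We call \(\Omega\) \emph{Ricci rigid} if, for every fill-in, \(\iota\) extends to an isometry \((N,\mathbf g)\to(\Omega,\bar{\mathbf g})\).

The main test case beyond the hemisphere was proposed by Ge.
Consider an isoparametric family with \(g\in\{1,2,3,4,6\}\) distinct principal curvatures and focal submanifolds \(M_\pm\) of codimensions \(m_\pm+1\); see \cite{CecilRyan2015}.
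For \(0<\theta<\frac\pi g\), let \(\mathcal T_\theta\) be the closed tube of radius \(\theta\) about \(M_+\).
Its boundary is a leaf of the family, and this leaf is minimal exactly when \(\theta\) equals
\[
	\theta_0=\frac1g\arccos\frac{m_--m_+}{m_-+m_+}.
\]

\begin{conjecture}[Ge {\cite[Problem~4, Conjecture~2]{Ge2019}}]\label{conj:Ge}
	If \(0<\theta\le\theta_0\), then every fill-in of \(\mathcal T_\theta\) is isometric to \(\mathcal T_\theta\).
\end{conjecture}

The cases \(g=1\) and \(g=2\) are the theorems of Hang--Wang and Lai.
We know of no earlier result for \(g\ge3\), at any radius.

Our main theorem shows that Ricci rigidity follows from two bounds on the size of a domain, whatever its shape or position.

\begin{theorem}\label{thm:area}
	Every domain \(\Omega\subset\Sph^{n+1}\) satisfying
	\begin{equation}\label{eq:area}
		|\partial\Omega|\le|\Sph^n|
		\qquad\text{and}\qquad
		|\Omega|\le\tfrac12|\Sph^{n+1}|
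	\end{equation}
	is Ricci rigid.
\end{theorem}

The hemisphere attains equality in both conditions; in that single case our proof quotes \cite{HangWang2009}.
Neither constant can be increased, and the area bound remains optimal for domains of arbitrarily small volume; see Proposition~\ref{prop:sharp}.
Theorem~\ref{thm:area} applies, for instance, to all thin tubes about a closed submanifold of codimension at least two.
These include tubes on which scalar curvature rigidity fails even locally, by \cite{TanZhang2026}.

We deduce Theorem~\ref{thm:area} from a criterion that places no bound on the area.
For \(p\in\Sph^{n+1}\) and a unit vector \(\xi\perp p\), the \emph{meridian} from \(p\) in the direction \(\xi\) is
\[
	\gamma_{p,\xi}(t)=\cos t\,p+\sin t\,\xi,\qquad 0\le t\le\pi.
\]
Let \(G_p(\Omega)\) be the set of directions \(\xi\) for which \(\gamma_{p,\xi}\) does not meet \(\Omega\).
It is an open subset of the unit sphere of \(T_p\Sph^{n+1}\), which we identify with \(\Sph^n\).

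\begin{theorem}\label{thm:meridians}
	Let \(\Omega\subset\Sph^{n+1}\) be a domain.
	If \(|G_p(\Omega)|>\frac12|\Sph^n|\) for some \(p\in\Sph^{n+1}\), then \(\Omega\) is Ricci rigid.
\end{theorem}

If \(\Omega\) lies in an open hemisphere and \(p\) is on the bounding equator, then the open set \(G_p(\Omega)\) contains a closed half of \(\Sph^n\).
Theorem~\ref{thm:meridians} therefore contains the theorem of Hang and Wang for such domains.
The mechanism behind it is most easily stated for manifolds without boundary.

\begin{theorem}\label{thm:half}
	Let \((X^{n+1},\mathbf g)\) be complete and connected, with \(\Ric_{\mathbf g}\ge n\mathbf g\).
	Let \(p\in X\), and let \(G\) be an open set of unit vectors at \(p\) such that \(\exp_p\) is injective and nonsingular on \(\{t\xi:0<t<\pi,\ \xi\in G\}\).
	If \(|G|>\frac12|\Sph^n|\), then \((X,\mathbf g)\) is isometric to \(\Sph^{n+1}\).
\end{theorem}

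Cheng's theorem \cite{Cheng1975} gives the same conclusion when one geodesic of length \(\pi\) is minimizing.
Theorem~\ref{thm:half} assumes no minimizing property, so its hypothesis can be checked without any knowledge of \(X\) outside the region swept out by the given geodesics.
Real projective space, with \(G\) an open half of \(\Sph^n\), shows that the strict inequality is needed.

For isoparametric tubes we obtain the following.

\begin{corollary}\label{cor:tubes}
	In every isoparametric family, the tube \(\mathcal T_\theta\) is Ricci rigid whenever \(\theta\le\theta_0\) and \(|\partial\mathcal T_\theta|\le|\Sph^n|\).
	In particular, Conjecture~\ref{conj:Ge} holds for
	\begin{equation}\label{eq:range}
		0<\theta\le\max\left\{\frac{\theta_0}{16},\ \theta_0-\frac{5}{4\sqrt n}\right\}.
	\end{equation}
\end{corollary}

The corollary covers the inhomogeneous families as well as the homogeneous ones.
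We do not settle Conjecture~\ref{conj:Ge} completely: for \(g\ge3\), the radii near \(\theta_0\) at which \(|\partial\mathcal T_\theta|>|\Sph^n|\) are left open.

Section~\ref{sec:flux} establishes a flux inequality at the cut locus and proves Theorem~\ref{thm:half}.
Theorems~\ref{thm:meridians} and~\ref{thm:area} are proved in Section~\ref{sec:rigidity}, and Corollary~\ref{cor:tubes} in Section~\ref{sec:tubes}.
Section~\ref{sec:sharp} shows that the constants are optimal.

\section{Flux across the cut locus}\label{sec:flux}

This section contains the estimate on which all the results depend.
Let \(\rho\) be the distance from a point in a manifold with \(\Ric\ge n\).
The vector field \(\nabla\rho/\sin^n\rho\) leaves that point with total flux \(|\Sph^n|\), and by Bishop's inequality it has no further sources.
Two minimizing geodesics that meet at a smooth point of the cut locus make equal angles with it, and so deliver equal amounts of flux.
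This suggests that cutting off a family of pairwise disjoint geodesics uses up a second family of at least the same measure.
The next lemma makes this precise without using any regularity of the cut locus.
The parameter \(\kappa\) will allow us to smooth a glued metric later.

\begin{lemma}\label{lem:flux}
	Let \((X^{n+1},\mathbf g)\) be a closed connected smooth Riemannian manifold with \(\Ric_{\mathbf g}\ge n\kappa^2\mathbf g\), where \(0<\kappa\le1\).
	Let \(p\in X\), let \(G\) be an open set of unit vectors at \(p\), and let \(0<T<\pi\).
	Put \(\Phi(t,\xi)=\exp_p(t\xi)\), and suppose that
	\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
		\item on \((0,\pi)\times G\), the map \(\Phi\) is injective and \(\Phi^*\mathbf g=dt^2+\sin^2t\,\mathbf g_{\Sph^n}\);
		\item \(d(p,\Phi(T,\xi))<T\) for every \(\xi\in G\).
	\end{enumerate}
	Then
	\begin{equation}\label{eq:flux}
		2\left(\frac{\kappa\sin T}{\sin\kappa T}\right)^n|G|\le|\Sph^n|.
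	\end{equation}
\end{lemma}

\begin{proof}
	We may assume that \(G\) is nonempty.
	Set
	\[
		\rho=d(p,\cdot),\qquad s(t)=\frac{\sin\kappa t}{\kappa},\qquad m(t)=\left(\frac{\sin t}{s(t)}\right)^n.
	\]
	The function \(m\) is nonincreasing on \((0,\pi)\), because \(t\cot t\) is decreasing there.

	We first show that every Lipschitz function \(\phi\colon X\to[0,1]\) with compact support in \(\{0<\rho<\pi\}\) satisfies
	\begin{equation}\label{eq:total-flux}
		\int_X\frac{\langle\nabla\phi,\nabla\rho\rangle}{s(\rho)^n}\,d\mu_{\mathbf g}\le|\Sph^n|.
	\end{equation}
	Let \(c(\xi)\) be the cut distance in the direction \(\xi\).
	Away from the cut locus, which has measure zero, write the volume element in polar coordinates as \(j(r,\xi)s(r)^n\,dr\,d\xi\).
	The left side of \eqref{eq:total-flux} is then
	\[
		\int_{\Sph^n}\int_0^{c(\xi)}j\,\partial_r\phi\,dr\,d\xi.
	\]
	By Bishop's inequality, \(j\) is positive and nonincreasing in \(r\) on \((0,c(\xi))\), with \(j(0,\xi)=1\).
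	Since \(\phi\le1\) and \(\phi(p)=0\), for \(b<c(\xi)\) we have
	\[
		\int_0^bj\,\partial_r\phi\,dr
		=j(b)\phi(b)+\int_0^b\phi\,(-\partial_rj)\,dr
		\le j(b)+\bigl(1-j(b)\bigr)=1.
	\]
	Letting \(b\to c(\xi)\) and integrating over \(\xi\) proves \eqref{eq:total-flux}.

	By (i), we may use \((t,\xi)\) as coordinates on the open set \(\Phi((0,\pi)\times G)\), where the volume element is \(\sin^nt\,dt\,d\xi\).
	On this set consider the locally Lipschitz function
	\[
		w=t-\rho.
	\]
	It is nonnegative, and it is nondecreasing in \(t\) because \(\rho\) is \(1\)-Lipschitz.
	It vanishes for \(t\le t_0\), where \(t_0>0\) is the injectivity radius at \(p\).
	By (ii), it is positive at \(t=T\); in particular \(t_0<T\).
	Since \(|\nabla t|=|\nabla\rho|=1\) almost everywhere,
	\begin{equation}\label{eq:reflection}
		-\langle\nabla w,\nabla\rho\rangle
		=1-\langle\nabla t,\nabla\rho\rangle
		=\langle\nabla w,\nabla t\rangle
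		=\partial_tw
	\end{equation}
	almost everywhere.
	This identity takes the place of the equality of angles at the cut locus.

	Fix \(\chi\in C_c^\infty(G)\) with \(0\le\chi\le1\).
	Fix also a smooth nondecreasing function \(\beta(t)\) that vanishes near \(0\) and equals \(1\) for \(t\ge t_0\).
	Let \(0<\varepsilon<\frac{t_0}2\) be so small that \(w(T,\cdot)>\varepsilon\) on \(\supp\chi\), and define
	\[
		h=\min\left\{\frac w\varepsilon,1\right\},
		\qquad
		\phi=\chi(\xi)\beta(t)(1-h).
	\]
	The support of \(\phi\) lies in the compact set
	\[
		Z=\{(t,\xi):t\in\supp\beta,\ t\le T,\ \xi\in\supp\chi\},
	\]
	so \(\phi\) extends by zero to a Lipschitz function on \(X\).
	On its support we have \(\min\{t,\frac{t_0}2\}\le\rho\le T\).
	Hence \eqref{eq:total-flux} applies, and \(s(\rho)^{-n}\) is bounded there independently of \(\varepsilon\).
	Because \(h=0\) for \(t\le t_0\) and \(\beta=1\) for \(t\ge t_0\),
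	\[
		\nabla\phi=\chi\beta'\nabla t+\beta(1-h)\nabla\chi-\chi\nabla h.
	\]
	Let \(I_1,I_2,I_3\) be the contributions of these three terms to the left side of \eqref{eq:total-flux}.

	Where \(\beta'\ne0\), we have \(\rho=t\).
	Therefore
	\begin{equation}\label{eq:I1}
		I_1=\int_G\chi\int_0^{t_0}\beta'(t)m(t)\,dt\,d\xi\ge m(T)\int_G\chi\,d\xi.
	\end{equation}

	Almost everywhere on \(\{w=0\}\) we have \(\nabla w=0\), and hence \(\langle\nabla\chi,\nabla\rho\rangle=\langle\nabla\chi,\nabla t\rangle=0\).
	The integrand of \(I_2\) is thus uniformly bounded and vanishes almost everywhere outside \(Z\cap\{0<w<\varepsilon\}\).
	These sets decrease to the empty set as \(\varepsilon\to0\), so
	\begin{equation}\label{eq:I2}
		\lim_{\varepsilon\to0}I_2=0.
	\end{equation}

	By \eqref{eq:reflection} and the chain rule, \(-\langle\nabla h,\nabla\rho\rangle=\partial_th\ge0\) almost everywhere.
	Consequently
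	\[
		I_3=\int_G\chi\int_{t_0}^T\partial_th\,\left(\frac{\sin t}{s(\rho)}\right)^n dt\,d\xi.
	\]
	Where \(\partial_th\ne0\), we have \(|t-\rho|\le\varepsilon\).
	The last factor is then at least \(m(T)-C\varepsilon\), with \(C\) independent of \(\varepsilon\).
	For \(\xi\in\supp\chi\), the function \(h(\cdot,\xi)\) increases from \(0\) to \(1\) on \([t_0,T]\).
	It follows that
	\begin{equation}\label{eq:I3}
		I_3\ge\bigl(m(T)-C\varepsilon\bigr)\int_G\chi\,d\xi.
	\end{equation}

	Insert \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3} in \eqref{eq:total-flux} and let \(\varepsilon\to0\).
	We obtain \(2m(T)\int_G\chi\,d\xi\le|\Sph^n|\), and taking the supremum over \(\chi\) gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
	By Myers' theorem, \(X\) is closed and \(\diam X\le\pi\).
	We check hypothesis (i) of Lemma~\ref{lem:flux}.
	By the Gauss lemma and the nonsingularity of \(\exp_p\), we can write \(\Phi^*\mathbf g=dt^2+\mathbf h_t\) on \((0,\pi)\times G\), where each \(\mathbf h_t\) is a metric on \(G\).
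	Let \(S=\frac12\mathbf h_t^{-1}\mathbf h_t'\) and \(H=\operatorname{tr}S\).
	Along each radial geodesic, the traced Riccati equation gives
	\begin{equation}\label{eq:riccati}
		H'+\frac{H^2}{n}+n\le-\left|S-\frac HnI\right|^2.
	\end{equation}
	Write \(H=n\cot a\), where \(a\colon(0,\pi)\to(0,\pi)\).
	Then \eqref{eq:riccati} implies \(a'\ge1\), which forces \(a(t)=t\).
	The left side of \eqref{eq:riccati} therefore vanishes, and \(S=\cot t\,I\).
	Since \(t^{-2}\mathbf h_t\to\mathbf g_{\Sph^n}\) as \(t\to0\), we conclude that \(\mathbf h_t=\sin^2t\,\mathbf g_{\Sph^n}\).

	If \(\diam X<\pi\), then (ii) holds for any \(T\in(\diam X,\pi)\).
	Lemma~\ref{lem:flux} with \(\kappa=1\) would give \(|G|\le\frac12|\Sph^n|\), contrary to the hypothesis.
	Thus \(\diam X=\pi\), and \(X\) is the unit sphere by Cheng's theorem \cite{Cheng1975}.
\end{proof}

\section{Rigidity of spherical domains}\label{sec:rigidity}

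To prove Theorem~\ref{thm:meridians}, we attach a fill-in of \(\Omega\) to the complement of \(\Omega\) in the sphere.
Hang and Wang \cite{HangWang2009} use the same gluing inside a hemisphere.
The resulting metric need not be smooth, and we approximate it by means of Perelman's construction \cite{Perelman1997}.
For arbitrary lower Ricci bounds, this is carried out by Reiser and Wraith \cite[Theorem~A and Corollary~B]{ReiserWraith}.
The uniform convergence stated below is part of the construction; see \cite[Lemma~2.1]{ReiserWraith}.

\begin{lemma}[Perelman]\label{lem:gluing}
	Let \((N_i^{n+1},\mathbf h_i)\), \(i=1,2\), be compact, with \(\Ric_{\mathbf h_i}\ge n\mathbf h_i\).
	Suppose that their boundaries are identified by an isometry under which \(\II_{\mathbf h_1}+\II_{\mathbf h_2}\ge0\).
	Give \(X=N_1\cup N_2\) the smooth structure defined by the normal collars, and let \(\mathbf g\) be the continuous metric that equals \(\mathbf h_i\) on \(N_i\).
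	Then there are numbers \(\kappa_j\in(0,1)\) and smooth metrics \(\mathbf g_j\) on \(X\) such that
	\[
		\Ric_{\mathbf g_j}\ge n\kappa_j^2\mathbf g_j,
		\qquad\kappa_j\to1,
		\qquad\mathbf g_j\to\mathbf g\ \text{uniformly},
	\]
	and \(\mathbf g_j=\mathbf g\) outside the \(\frac1j\)-neighborhood of the common boundary.
\end{lemma}

Lemma~\ref{lem:flux} will show that the fill-in offers no shortcut from \(p\) to \(-p\).
We then adapt the familiar proof of Cheng's theorem by Laplacian comparison; see, for example, \cite{Petersen2016}.

\begin{proof}[Proof of Theorem~\ref{thm:meridians}]
	Let \((N,\mathbf g)\) be a fill-in of \(\Omega\), and identify \(\partial N\) with \(\Sigma=\partial\Omega\) by \(\iota\).
	Let \(E\) be the closure of \(\Sph^{n+1}\setminus\Omega\).
	The manifold \(X=N\cup_\Sigma E\) is closed and connected.
	Extend \(\mathbf g\) to \(X\) by the round metric on \(E\).
	The second fundamental form of \(\partial E\) is the negative of that of \(\partial\Omega\), so Lemma~\ref{lem:gluing} applies by \eqref{eq:fill-in}.
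	Let \(d\) and \(d_j\) be the distance functions of \(\mathbf g\) and \(\mathbf g_j\) on \(X\).
	Then \(d_j\to d\) uniformly, and Myers' theorem for \(\mathbf g_j\) gives \(d\le\pi\).

	Put
	\[
		\mathcal O=\left\{q\in\Sph^{n+1}:|G_q(\Omega)|>\tfrac12|\Sph^n|\right\}.
	\]
	This set is nonempty by hypothesis, and \(\pm q\notin\Omega\) for \(q\in\mathcal O\).
	Given \(q\in\mathcal O\), choose an open set \(G\Subset G_q(\Omega)\) with \(|G|>\frac12|\Sph^n|\).
	The meridians from \(q\) with directions in \(\overline G\) form a compact set \(Y\) disjoint from \(\Omega\).
	Every rotation close to the identity keeps \(Y\) disjoint from \(\Omega\), so \(\mathcal O\) is open.

	We claim that
	\begin{equation}\label{eq:no-shortcut}
		d(q,-q)=\pi\qquad\text{for every }q\in\mathcal O.
	\end{equation}
	Suppose instead that \(d(q,-q)<D<\pi\), and set \(T=\frac12(\pi+D)\).
	For large \(j\), the metric \(\mathbf g_j\) is round near \(Y\), and \(d_j(q,-q)<D\).
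	The meridians in \(Y\) are then geodesics of \(\mathbf g_j\), and hypothesis (i) of Lemma~\ref{lem:flux} holds at \(q\).
	Hypothesis (ii) also holds, since
	\[
		d_j\bigl(q,\gamma_{q,\xi}(T)\bigr)\le d_j(q,-q)+\pi-T<T
		\qquad\text{for }\xi\in G.
	\]
	Applying \eqref{eq:flux} with \(\kappa=\kappa_j\) and letting \(j\to\infty\), we find \(2|G|\le|\Sph^n|\).
	This contradiction proves \eqref{eq:no-shortcut}.

	For \(x\in X\), set \(u_x=\cos d(x,\cdot)\) and \(u_{x,j}=\cos(\kappa_jd_j(x,\cdot))\).
	The Laplacian comparison theorem gives
	\[
		\Delta_{\mathbf g_j}u_{x,j}+(n+1)\kappa_j^2u_{x,j}\ge0
	\]
	on \(X\), in the sense of distributions.
	The functions \(u_{x,j}\) are uniformly Lipschitz and converge uniformly to \(u_x\), so their differentials converge weakly in \(L^2\).
	Since \(\mathbf g_j\to\mathbf g\) uniformly, we obtain
	\begin{equation}\label{eq:subsolution}
		\int_X\bigl((n+1)u_x\zeta-\langle\nabla u_x,\nabla\zeta\rangle\bigr)\,d\mu_{\mathbf g}\ge0
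	\end{equation}
	for every smooth \(\zeta\ge0\).
	In particular, taking \(\zeta=1\) gives \(\int_Xu_x\,d\mu_{\mathbf g}\ge0\).

	Now fix \(q\in\mathcal O\).
	By \eqref{eq:no-shortcut} and the triangle inequality, \(d(q,\cdot)+d(-q,\cdot)\ge\pi\).
	Both distances lie in \([0,\pi]\), so \(u_q+u_{-q}\le0\).
	This continuous function has nonnegative integral, and therefore vanishes identically.
	Using \eqref{eq:subsolution} for \(x=q\) and for \(x=-q\), we see that
	\begin{equation}\label{eq:eigenfunction}
		\Delta_{\mathbf g}u_q+(n+1)u_q=0
	\end{equation}
	holds weakly on \(X\).

	On the connected open set \(\Sph^{n+1}\setminus\Omega\), the solution \(u_q\) is real analytic.
	Near \(q\) it equals the height function \(\langle q,\cdot\rangle\), so the two functions agree on all of \(E\).
	Thus \(u_q|_N\) solves \eqref{eq:eigenfunction} with smooth Dirichlet data, and it is smooth up to \(\Sigma\) by elliptic regularity.
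	Since the equation holds weakly across \(\Sigma\), the normal derivatives from the two sides agree.
	Hence
	\begin{equation}\label{eq:cauchy}
		u_q(x)=\langle q,x\rangle,\qquad
		\partial_\nu u_q(x)=\langle q,\bar\nu(x)\rangle
		\qquad\text{for }x\in\Sigma,
	\end{equation}
	where \(\nu\) and \(\bar\nu\) are the outward unit normals of \(N\) and \(\Omega\).

	The distance from \(q\) has unit gradient almost everywhere, so \(|\nabla u_q|^2+u_q^2=1\) on \(N\).
	Bochner's formula and \eqref{eq:eigenfunction} yield
	\[
		0=\tfrac12\Delta_{\mathbf g}\bigl(|\nabla u_q|^2+u_q^2\bigr)
		=|\Hess_{\mathbf g}u_q+u_q\mathbf g|^2+(\Ric_{\mathbf g}-n\mathbf g)(\nabla u_q,\nabla u_q).
	\]
	Both terms on the right are nonnegative, and so \(\Hess_{\mathbf g}u_q=-u_q\mathbf g\) on \(N\).

	The nonempty open set \(\mathcal O\) contains a basis \(q_1,\dots,q_{n+2}\) of \(\R^{n+2}\).
	Define \(U\colon X\to\R^{n+2}\) by \(\langle U,q_i\rangle=u_{q_i}\).
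	Then \(U\) is the inclusion on \(E\), and each component \(U_a=\langle U,a\rangle\) satisfies \(\Hess_{\mathbf g}U_a=-U_a\mathbf g\) on \(N\).
	It follows that \(U_aU_b+\langle\nabla U_a,\nabla U_b\rangle\) is locally constant on \(N\).
	Every component of \(N\) meets \(\Sigma\), so \eqref{eq:cauchy} gives
	\[
		U_aU_b+\langle\nabla U_a,\nabla U_b\rangle=\langle a,b\rangle
		\qquad\text{on }N,\quad a,b\in\R^{n+2}.
	\]
	In other words, for any orthonormal frame \(e_1,\dots,e_{n+1}\) of \(N\), the square matrix with columns \(U,dU(e_1),\dots,dU(e_{n+1})\) is orthogonal.
	Hence \(U|_N\) is a local isometry into \(\Sph^{n+1}\).

	By \eqref{eq:cauchy}, \(U\) fixes \(\Sigma\) and \(dU(\nu)=\bar\nu\).
	It therefore maps a collar of \(\Sigma\) in \(N\) bijectively onto a collar of \(\Sigma\) in \(\Omega\).
	Thus \(U\colon X\to\Sph^{n+1}\) is a local homeomorphism of closed connected manifolds, and hence a covering map.
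	As the sphere is simply connected, \(U\) is a homeomorphism.
	Its restriction to \(N\) is an isometry onto \(\Omega\) that extends \(\iota\).
\end{proof}

It remains to find a suitable point \(p\) from the bounds \eqref{eq:area}.
We use the spherical Crofton formula \cite{Santalo1976}.
If \(\Sigma\subset\Sph^{n+1}\) is a closed hypersurface and \(\mathcal N(p,\xi)\) is the number of points in which \(\gamma_{p,\xi}\) meets \(\Sigma\), then
\begin{equation}\label{eq:crofton}
	\frac1{|\Sph^{n+1}|}\int_{\Sph^{n+1}}\overline{\mathcal N}(p)\,dp=\frac{|\Sigma|}{|\Sph^n|},
	\qquad\text{where}\quad
	\overline{\mathcal N}(p)=\frac1{|\Sph^n|}\int_{\Sph^n}\mathcal N(p,\xi)\,d\xi.
\end{equation}
We also use the spherical isoperimetric inequality in the following form: a domain with half of the total volume has boundary area at least \(|\Sph^n|\), with equality only for a hemisphere.

\begin{proof}[Proof of Theorem~\ref{thm:area}]
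	Put \(\Sigma=\partial\Omega\).
	If \(|\Omega|=\frac12|\Sph^{n+1}|\), then \(\Omega\) is a hemisphere by \eqref{eq:area} and the isoperimetric inequality.
	Hang and Wang \cite[Theorem~2]{HangWang2009} proved that a compact connected manifold with \(\Ric\ge n\), whose boundary is isometric to \(\Sph^n\) and has \(\II\ge0\), is isometric to the hemisphere.
	After composing with an orthogonal transformation, this isometry extends \(\iota\).

	Assume from now on that \(|\Omega|<\frac12|\Sph^{n+1}|\).
	We show that Theorem~\ref{thm:meridians} applies.
	Suppose to the contrary that
	\begin{equation}\label{eq:blocked}
		|G_p(\Omega)|\le\tfrac12|\Sph^n|\qquad\text{for every }p\in\Sph^{n+1}.
	\end{equation}
	Let \(p\) be a point with \(\pm p\notin\Sigma\), which excludes only a null set.
	Sard's theorem, applied to the map sending a point of \(\Sigma\) to its direction from \(p\), shows that almost every meridian from \(p\) is transverse to \(\Sigma\).
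	There are three cases.
	\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
		\item Neither \(p\) nor \(-p\) lies in \(\Omega\).
		By \eqref{eq:blocked}, at least half of the meridians meet \(\Omega\), and almost all of these cross \(\Sigma\) at least twice.
		Hence \(\overline{\mathcal N}(p)\ge1\).
		\item Exactly one of \(p\) and \(-p\) lies in \(\Omega\).
		Every meridian meets \(\Sigma\), so \(\overline{\mathcal N}(p)\ge1\).
		Equality requires \(\mathcal N(p,\xi)=1\) for almost every \(\xi\).
		\item Both \(p\) and \(-p\) lie in \(\Omega\).
		By integration in polar coordinates, the proportion of meridians contained in \(\Omega\) is at most \(|\Omega|/|\Sph^{n+1}|<\frac12\).
		Almost all the others cross \(\Sigma\) at least twice, so \(\overline{\mathcal N}(p)>1\).
	\end{enumerate}
	On the other hand, the mean value of \(\overline{\mathcal N}\) is at most one, by \eqref{eq:area} and \eqref{eq:crofton}.
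	This is already a contradiction if \(|\Sigma|<|\Sph^n|\).

	If \(|\Sigma|=|\Sph^n|\), it follows that \(\overline{\mathcal N}=1\) almost everywhere.
	Hence almost every \(p\in\Omega\) falls under (b), and almost every meridian from such a point meets \(\Omega\) in a single initial arc.
	Thus, for almost every pair of points of \(\Omega\), the shortest arc joining them lies in \(\Omega\).
	Since \(\Omega\) is the closure of its interior, the same is true for every pair that is not antipodal.
	The cone \(\mathcal C=\{\lambda x:\lambda\ge0,\ x\in\Omega\}\) is therefore closed and convex, and it is not all of \(\R^{n+2}\).

	Suppose that \(\mathcal C\) contains a line \(\R q\), where \(|q|=1\).
	Then \(\mathcal C\) is invariant under translation along this line, and so coincides with its tangent cone at \(q\).
	Because \(\Omega\) is smooth and \(\mathcal C\ne\R^{n+2}\), this tangent cone is a half-space.
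	That contradicts \(|\Omega|<\frac12|\Sph^{n+1}|\).
	Hence \(\mathcal C\) contains no line, and \(\Omega\) lies in an open hemisphere \(\{\langle\cdot,a\rangle>0\}\).
	For \(p\perp a\), the open set \(G_p(\Omega)\) then contains the closed half-sphere \(\{\langle\xi,a\rangle\le0\}\).
	Its measure exceeds \(\frac12|\Sph^n|\), which contradicts \eqref{eq:blocked}.
\end{proof}

\section{Isoparametric tubes}\label{sec:tubes}

We apply Theorem~\ref{thm:area} to Conjecture~\ref{conj:Ge}.
The facts needed from M\"unzner's structure theory can be found in \cite[Chapter~3]{CecilRyan2015}.
The focal submanifolds are connected, the complement of \(\mathcal T_r\) is the open tube of radius \(\frac\pi g-r\) about \(M_-\), and \(n=\frac g2(m_++m_-)\).
In particular, each \(\mathcal T_r\) is a domain.
Its boundary has constant mean curvature
\begin{equation}\label{eq:mean-curvature}
	H(r)=\frac g2\left(m_+\cot\frac{gr}2-m_-\tan\frac{gr}2\right),
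\end{equation}
and its boundary area \(A(r)=|\partial\mathcal T_r|\) satisfies \(A'=HA\).

\begin{proof}[Proof of Corollary~\ref{cor:tubes}]
	By \eqref{eq:mean-curvature}, \(H>0\) on \((0,\theta_0)\) and \(H(\theta_0)=0\).
	Thus \(A\) is strictly increasing on \((0,\theta_0]\).
	Let \(\theta\le\theta_0\) and \(A(\theta)\le|\Sph^n|\).
	If \(\mathcal T_\theta\) had more than half of the total volume, a smaller tube would have exactly half of it and boundary area less than \(|\Sph^n|\).
	The isoperimetric inequality rules this out.
	Hence \eqref{eq:area} holds, and \(\mathcal T_\theta\) is Ricci rigid.

	We next verify that \eqref{eq:range} implies \(A(\theta)\le|\Sph^n|\).
	Each leaf is a level set of the Cartan--M\"unzner polynomial, whose restriction to a great circle is a trigonometric polynomial of degree at most \(g\).
	Almost every great circle therefore meets the leaf in at most \(2g\) points.
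	A great circle consists of two meridians, so \eqref{eq:crofton} gives \(A(\theta_0)\le g|\Sph^n|\).
	Consequently
	\begin{equation}\label{eq:leaf-area}
		A(\theta)\le g\,|\Sph^n|\exp\left(-\int_\theta^{\theta_0}H\,dr\right).
	\end{equation}
	Differentiating \eqref{eq:mean-curvature}, we find
	\[
		-H'(r)=\frac{g^2}4\left(\frac{m_+}{\sin^2\frac{gr}2}+\frac{m_-}{\cos^2\frac{gr}2}\right)
		\ge\max\left\{\frac1{r^2},\frac{gn}2\right\}.
	\]
	Since \(H(\theta_0)=0\), it follows that \(H(r)\ge\frac1r-\frac1{\theta_0}\) and \(H(r)\ge\frac{gn}2(\theta_0-r)\) for \(r\le\theta_0\).
	Substitution in \eqref{eq:leaf-area} yields
	\[
		\frac{A(\theta)}{|\Sph^n|}\le g\,\frac\theta{\theta_0}\,e^{1-\theta/\theta_0}
		\qquad\text{and}\qquad
		\frac{A(\theta)}{|\Sph^n|}\le g\,e^{-gn(\theta_0-\theta)^2/4}.
	\]
	If \(\theta\le\frac{\theta_0}{16}\), the first bound is at most \(\frac6{16}e^{15/16}<1\).
	If \(\theta\le\theta_0-\frac5{4\sqrt n}\), the second is at most \(ge^{-25g/64}\), which is less than one because \(\frac{\log g}g\le\frac1e<\frac{25}{64}\).
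\end{proof}

The range \eqref{eq:range} is uniform over all families.
For a particular family, the first assertion of the corollary gives more.
Integrating \(A'=HA\) and using \(\int_0^{\pi/g}A\,dr=|\Sph^{n+1}|\), we obtain
\[
	A(r)=\frac{g\,|\Sph^{n+1}|}{B\left(\frac{m_++1}2,\frac{m_-+1}2\right)}
	\sin^{m_+}\frac{gr}2\,\cos^{m_-}\frac{gr}2,
\]
where \(B\) is the beta function.
For the tubes about the Veronese surface in \(\Sph^4\), this reads \(A(r)=4\pi^2\sin3r\).
These tubes are therefore Ricci rigid for \(\theta\le\frac\pi{18}=\frac{\theta_0}3\).

\section{Nonrigid domains}\label{sec:sharp}

We finish by showing that the three constants in Theorems~\ref{thm:area} and~\ref{thm:meridians} cannot be improved.
The main example is a thin neighborhood of half of an equator.
Its fill-in is a warped product of the form familiar from the Schwarzschild--de~Sitter metrics.

\begin{proposition}\label{prop:sharp}
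	Let \(\varepsilon>0\).
	\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
		\item There is a domain \(\Omega\) that is not Ricci rigid, with \(|\partial\Omega|<|\Sph^n|\) and \(|\Omega|<\frac12|\Sph^{n+1}|+\varepsilon\).
		\item There are a domain \(\Omega\) that is not Ricci rigid and a point \(p\) such that
		\[
			|\partial\Omega|<|\Sph^n|+\varepsilon,\qquad
			|\Omega|<\varepsilon,\qquad
			|G_p(\Omega)|>\tfrac12|\Sph^n|-\varepsilon.
		\]
	\end{enumerate}
\end{proposition}

\begin{proof}
	For (i), take a geodesic ball of radius \(\frac\pi2+\delta\), with \(\delta>0\) small.
	The ball of radius \(\frac\pi2-\delta\) has the same boundary metric and a larger second fundamental form.
	It is thus a fill-in of smaller volume.

	For (ii), write points of \(\Sph^{n+1}\subset\R^2\times\R^n\) as
	\[
		x=\bigl(\sqrt{1-r^2}\cos\varphi,\ \sqrt{1-r^2}\sin\varphi,\ r\omega\bigr),
		\qquad 0\le r\le1,\quad\omega\in\Sph^{n-1}.
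	\]
	The half-equator \(K=\{x_1\ge0,\ x_2=0\}\) has area \(\frac12|\Sph^n|\), and its complement is \(\{r<1,\ 0<\varphi<2\pi\}\).
	For small \(\delta>0\), the \(\delta\)-neighborhood of \(K\) has volume \(O(\delta)\) and is bounded by a \(C^1\) sphere.
	This sphere consists of two hypersurfaces parallel to \(K\) and half of a tube about \(\partial K\), so its area is \(|\Sph^n|+O(\delta)\).
	Approximating it in \(C^1\) by a smooth hypersurface, we obtain a domain \(\Omega\) that contains \(K\) in its interior and satisfies the first two inequalities.
	Let \(p=(0,1,0,\dots,0)\).
	The meridian \(\gamma_{p,\xi}\) avoids \(K\) exactly when \(\xi_1<0\), so the third inequality also holds for small \(\delta\).

	The closure \(E\) of \(\Sph^{n+1}\setminus\Omega\) is compact and disjoint from \(K\).
	Hence there are \(r_0\in(0,1)\) and \(\varphi_0<2\pi\) such that
	\begin{equation}\label{eq:exterior}
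		E\subset\{r<r_0,\ 0<\varphi<\varphi_0\}.
	\end{equation}
	Choose a smooth convex function \(\psi\) on \([0,1]\) that vanishes on \([0,r_0]\) and is positive on \((r_0,1]\).
	For \(\tau\ge0\), put
	\[
		\mathbf g_\tau=\frac{dr^2}{V}+V\,d\varphi^2+r^2\mathbf g_{\Sph^{n-1}},
		\qquad V(r)=1-r^2-\tau\psi(r).
	\]
	The metric \(\mathbf g_0\) is \(\bar{\mathbf g}\).
	For \(\tau>0\), the function \(V\) has a unique zero \(r_\tau\in(r_0,1)\), and \(V'(r_\tau)<0\).
	Let \(r\) range over \([0,r_\tau]\), and give \(\varphi\) the period \(L_\tau=4\pi/|V'(r_\tau)|\).
	Then the circle factor closes smoothly at \(r=r_\tau\), and the sphere factor closes smoothly at \(r=0\).
	We obtain a closed Riemannian manifold \((X_\tau,\mathbf g_\tau)\).

	The Ricci tensor of \(\mathbf g_\tau\) is diagonal.
	On the \((r,\varphi)\)-plane its eigenvalue is
	\[
		-\frac{V''}2-\frac{(n-1)V'}{2r}=n+\frac\tau2\left(\psi''+\frac{(n-1)\psi'}r\right),
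	\]
	and on the sphere factor its eigenvalue is
	\[
		\frac{(n-2)(1-V)}{r^2}-\frac{V'}r=n+\tau\left(\frac{(n-2)\psi}{r^2}+\frac{\psi'}r\right).
	\]
	Thus \(\Ric_{\mathbf g_\tau}\ge n\mathbf g_\tau\), with strict inequality for \(r>r_0\).

	As \(\tau\to0\), we have \(r_\tau\to1\) and \(L_\tau\to2\pi\).
	Fix \(\tau>0\) so small that \(L_\tau>\varphi_0\).
	By \eqref{eq:exterior}, the coordinates \((r,\varphi,\omega)\) embed a neighborhood of \(E\) isometrically in \(X_\tau\).
	The closure of \(X_\tau\setminus E\) therefore has the same boundary metric and second fundamental form as \(\Omega\).
	It is a fill-in of \(\Omega\) on which \(\Ric>n\) somewhere, so it is not isometric to \(\Omega\).
\end{proof}

\end{document}
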